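\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Question}[Theorem]{Question}
\newtheorem{TheoremAlph}{Theorem}
\renewcommand{\theTheoremAlph}{\Alph{TheoremAlph}}

\def\m{\mathfrak{m}}
\def\T{\mathcal{T}}
\def\U{\mathcal{U}}
\def\xb{{\bf x}}
\def\Ht{\widetilde{H}}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\sdepth}{sdepth}
\DeclareMathOperator{\lk}{lk}

\begin{document}

\title[Cohen-Macaulay complexes of dimension two]{Cohen-Macaulay complexes of dimension two are partitionable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stanley conjectured that Cohen-Macaulay simplicial complexes are partitionable and, more generally, that Stanley depth is bounded below by depth. A three-dimensional complex of Duval, Goeckner, Klivans and Martin disproves both conjectures. We answer two questions left by this example:\medskip
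\begin{enumerate}
\item[(i)] Is every Cohen-Macaulay complex of dimension two partitionable?\smallskip
\item[(ii)] For which $t$ does every monomial quotient ring of depth $t$ have Stanley depth at least $t$?
\end{enumerate}\medskip
The answer to (i) is yes. We show that for $t\ge1$ the following are equivalent:\medskip
\begin{enumerate}
\item[(a)] Every Cohen-Macaulay complex of dimension $t-1$ is partitionable.\smallskip
\item[(b)] Every quotient $I/J$ of squarefree monomial ideals which has depth $t$ has Stanley depth at least $t$.\smallskip
\item[(c)] $t\le3$.
\end{enumerate}\medskip
In dimension two the partitioning can be computed in polynomial time, and it provides a basis of the Stanley-Reisner ring over any linear system of parameters. Without the squarefree hypothesis the answer to (ii) is $t\le1$: we construct a monomial quotient ring which is Cohen-Macaulay of dimension $2$ and has Stanley depth $1$.
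\end{abstract}

\maketitle

\section{Introduction}

Throughout, $K$ is a field, $S=K[x_1,\dots,x_n]$, and $\m=(x_1,\dots,x_n)$. For $F\subseteq[n]=\{1,\dots,n\}$ we write $\xb_F$ for the product of the variables $x_i$ with $i\in F$. If the Stanley-Reisner ring $K[\Delta]=S/I_\Delta$ of a simplicial complex $\Delta$ is Cohen-Macaulay, then the $h$-vector of $\Delta$ is non-negative. It is an old problem to find objects which are counted by its entries.

For $R\subseteq F$, let $[R,F]=\{G:R\subseteq G\subseteq F\}$. A pure complex $\Delta$ is {\em partitionable} if it admits a {\em partitioning}, that is, a disjoint decomposition
\begin{equation}\label{eq:part}
\Delta\ =\ \bigsqcup_{F\ \textup{facet of}\ \Delta}[R_F,F].
\end{equation}
In this case $h_j(\Delta)$ is the number of facets $F$ with $|R_F|=j$. Every shelling gives a partitioning. In 1979, Stanley \cite{St79} conjectured that every Cohen-Macaulay complex is partitionable, and Garsia \cite{Ga} made the same conjecture for order complexes of posets.

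There is an algebraic version of this problem. Let $J\subsetneq I\subseteq S$ be monomial ideals. A {\em Stanley decomposition} of $I/J$ is a finite decomposition
$$
I/J\ =\ g_1K[Y_1]\oplus\cdots\oplus g_rK[Y_r],
$$
where the $g_i$ are monomials, the $Y_i$ are sets of variables, and the monomials of the spaces $g_iK[Y_i]$ partition the monomials of $I\setminus J$. The {\em Stanley depth} $\sdepth(I/J)$ is the largest value of $\min_i|Y_i|$ over all such decompositions. Stanley \cite{St82} conjectured that
\begin{equation}\label{eq:stanley}
\sdepth(I/J)\ \ge\ \depth(I/J).
\end{equation}
By a result of Herzog, Soleyman Jahan and Yassemi \cite{HSY}, a Cohen-Macaulay ring $K[\Delta]$ satisfies (\ref{eq:stanley}) if and only if $\Delta$ is partitionable.

Both conjectures of Stanley are false. Duval, Goeckner, Klivans and Martin \cite{DGKM} found a non-partitionable complex of dimension $3$ on $16$ vertices which is Cohen-Macaulay over every field. Its Stanley-Reisner ring has depth $4$ and Stanley depth $3$. A balanced example, again of dimension $3$, was given by Juhnke-Kubitzke and Venturello \cite{JV}. Cones over these complexes are counterexamples in all higher dimensions, while Cohen-Macaulay complexes of dimension at most $1$ are shellable. This leads to the following questions.

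\begin{Question}\label{Q1}
Is every Cohen-Macaulay complex of dimension $2$ partitionable?
\end{Question}

\begin{Question}\label{Q2}
For which values of the depth does the inequality \textup{(\ref{eq:stanley})} hold, for squarefree monomial ideals and for arbitrary monomial ideals?
\end{Question}

Question \ref{Q1} was raised in \cite{DGKM}. Santamar\'ia-Galvis \cite{SG} answered it for triangulations of the projective plane and of the dunce hat. Woodroofe, who recently proved that partitionability is NP-complete, records the general case as open in \cite[Question 6.2]{Wo}. As for Question \ref{Q2}, positive depth is known to imply positive Stanley depth \cite{BKU}. In the squarefree case depth $2$ amounts to a matching problem; compare \cite{Po}. In this paper we answer both questions.

Our construction resembles the proof of a theorem of Ficarra and Moradi \cite[Theorem B]{FM}. They encode a squarefree monomial ideal generated in degree $n-2$ by the graph whose edges are the complements of its generators. If the ideal has a linear resolution, then this graph is connected, apart from isolated vertices. They label its vertices so that every final segment induces a connected subgraph, and show that the resulting lexicographic order gives linear quotients for all powers of the ideal. For the ideal itself, this says that the graph can be shelled by attaching one vertex at a time along an edge.

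In degree $n-3$ the graph is replaced by a Cohen-Macaulay complex of dimension $2$, and linear quotients are lost: the triangulation of the projective plane with six vertices is Cohen-Macaulay when $\textup{char}(K)\ne2$, and it is not shellable. We show that an analogous connected labeling exists, and that it still produces a partitioning.

\begin{TheoremAlph}\label{ThmA}
Every simplicial complex $\Delta$ of dimension $2$ which is Cohen-Macaulay over $K$ is partitionable. Moreover, given a facet $F_0$, the partitioning \textup{(\ref{eq:part})} can be chosen so that the following statements hold.
\begin{enumerate}
\item[\textup{(a)}] $R_{F_0}=\emptyset$.
\item[\textup{(b)}] For every linear system of parameters $\theta_1,\theta_2,\theta_3$ of $K[\Delta]$, the monomials $\xb_{R_F}$ form a basis of $K[\Delta]$ as a $K[\theta_1,\theta_2,\theta_3]$-module.
\end{enumerate}
\end{TheoremAlph}

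In particular, Garsia's conjecture holds for posets whose maximal chains have three elements. Statement (b) was proved for shellings by Kind and Kleinschmidt \cite{KK}.

To prove Theorem \ref{ThmA}, we label the vertices so that each new vertex $v$ forms a triangle $F$ with two earlier ones, and we use the interval $[\{v\},F]$. The other edges from $v$ to earlier vertices must then be matched with triangles containing them. Unlike in the case of graphs, $F$ cannot be picked freely, because it may be needed for an edge. We therefore build the labeling and the matching together, keeping the unused triangles large enough to span a certain space of cycles. In Section \ref{sec2} we show that this one condition supplies both the next vertex and the next matching. The matching is read off a non-zero determinant, as in Stanley's decomposition of acyclic complexes \cite{St93}.

The argument applies to relative complexes of any dimension, and gives

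\begin{TheoremAlph}\label{ThmB}
Let $J\subsetneq I\subseteq S$ be squarefree monomial ideals. Then
$$
\sdepth(I/J)\ \ge\ \min\{\depth(I/J),\,3\}.
$$
\end{TheoremAlph}

It remains to consider Question \ref{Q2} for ideals which are not squarefree. Here the inequality (\ref{eq:stanley}) fails as early as it can.

\begin{TheoremAlph}\label{ThmC}
Let $n=49$. There is a monomial ideal $I\subset S$ such that, for every field $K$, the ring $S/I$ is Cohen-Macaulay of dimension $2$ and $\sdepth(S/I)=1$.
\end{TheoremAlph}

Together with the example of \cite{DGKM}, Theorems \ref{ThmA}, \ref{ThmB} and \ref{ThmC} yield the following classification. In it, the number of variables is arbitrary.

\begin{TheoremAlph}\label{ThmD}
For an integer $t\ge1$, the following statements are equivalent.
\begin{enumerate}
\item[\textup{(a)}] Every Cohen-Macaulay complex of dimension $t-1$ is partitionable.
\item[\textup{(b)}] $\sdepth(S/I)\ge t$ for every squarefree monomial ideal $I$ with $\depth(S/I)=t$.
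\item[\textup{(c)}] $\sdepth(I/J)\ge t$ for all squarefree monomial ideals $J\subsetneq I$ with $\depth(I/J)=t$.
\item[\textup{(d)}] $t\le3$.
\end{enumerate}
Furthermore, $\sdepth(S/I)\ge t$ holds for every monomial ideal $I$ with $\depth(S/I)=t$ if and only if $t=1$.
\end{TheoremAlph}

We return to ideals with linear resolution in Corollary \ref{Cor:linear}. Our method does not decide Garsia's conjecture in higher rank, nor whether all triangulated $3$-spheres are partitionable.

\section{Connected labelings of relative complexes}\label{sec2}

In this section we construct the labeling and the matching on which Theorems \ref{ThmA} and \ref{ThmB} rest.

A {\em relative complex} on $[n]$ is a family $\Psi$ of subsets of $[n]$ such that $[R,F]\subseteq\Psi$ whenever $R\subseteq F$ are both in $\Psi$. Equivalently, $\Psi=\Delta\setminus\Gamma$ for simplicial complexes $\Gamma\subseteq\Delta$, where $\Gamma$ may have no faces at all. The members of $\Psi$ with one, two and three elements are its {\em vertices}, {\em edges} and {\em triangles}. We put $V(\Psi)=\{v\in[n]:\{v\}\in\Psi\}$. An element of an edge of $\Psi$ need not lie in $V(\Psi)$. However,
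\begin{equation}\label{eq:convex}
\textup{if}\ F\in\Psi,\ G\subseteq F\ \textup{and}\ G\cap V(\Psi)\ne\emptyset,\ \textup{then}\ G\in\Psi.
\end{equation}
The {\em link} of $a\in[n]$ is the relative complex $\lk_\Psi(a)=\{G\subseteq[n]\setminus\{a\}:G\cup\{a\}\in\Psi\}$.

The symbol $\partial$ always denotes the boundary operator of the augmented chain complex of the full simplex on $[n]$, with coefficients in $K$. The chain complex of $\Psi$ has basis $\Psi$, and its differential $\partial^\Psi$ is obtained from $\partial$ by omitting the terms which are not in $\Psi$. We write $\Ht_j(\Psi)$ for its homology at the sets of cardinality $j+1$.

\begin{Theorem}\label{Thm:label}
Let $\Psi$ be a relative complex with $\emptyset\notin\Psi$. Assume that
\begin{equation}\label{eq:hyp}
\Ht_0(\Psi)=\Ht_1(\Psi)=0\quad\textit{and}\quad\Ht_0(\lk_\Psi(a))=0\ \textit{for all}\ a\in[n].
\end{equation}
Then there are a labeling $v_1,\dots,v_m$ of $V(\Psi)$, triangles $F_1,\dots,F_m$ of $\Psi$, a set $P$ of edges of $\Psi$, and for each $e\in P$ a triangle $\mu(e)\supset e$ of $\Psi$, such that:
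\begin{enumerate}
\item[\textup{(a)}] $F_i\cap\{v_i,v_{i+1},\dots,v_m\}=\{v_i\}$ for all $i$.
\item[\textup{(b)}] The intervals $[\{v_i\},F_i]$, for $1\le i\le m$, and $[e,\mu(e)]$, for $e\in P$, are pairwise disjoint, and they cover all vertices and edges of $\Psi$.
\end{enumerate}
\end{Theorem}

We need some notation for the proof. Let $U\subseteq V(\Psi)$; this will be the set of vertices which have not yet been labeled. Let $E(U)$ be the set of edges of $\Psi$ which meet $U$, and put
$$
Z(U)\ =\ \{z\in K^{E(U)}:\ \textup{every}\ u\in U\ \textup{has coefficient}\ 0\ \textup{in}\ \partial z\}.
$$
For a triangle $F$ of $\Psi$, let $\partial_UF$ be the part of $\partial F$ formed by the edges which meet $U$. These edges belong to $\Psi$ by (\ref{eq:convex}), and $\partial_UF\in Z(U)$ because $\partial\partial F=0$. We say that a set $\T$ of triangles of $\Psi$ {\em fills} $U$ if the chains $\partial_UF$ with $F\in\T$ span $Z(U)$.

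The first lemma is a standard consequence of the Laplace expansion.

\begin{Lemma}\label{Lem:Laplace}
Let $Z$ be a finite-dimensional $K$-vector space, let $P$ be a finite set, and let $(y_F)_{F\in\T}$ be a finite family which spans $Z\oplus K^P$. Then there is an injective map $\mu:P\rightarrow\T$ such that
\begin{enumerate}
\item[\textup{(a)}] for each $e\in P$, the $e$th coordinate of $y_{\mu(e)}$ is non-zero;
\item[\textup{(b)}] the $Z$-components of the vectors $y_F$ with $F\in\T\setminus\mu(P)$ span $Z$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Fix a basis of $Z$, and choose a subfamily which is a basis of $Z\oplus K^P$. Its members are the columns of an invertible matrix. Expand the determinant along the row indexed by some $e\in P$. There is a column for which both the entry and the cofactor are non-zero. Let $\mu(e)$ be its index, and delete this row and this column. The remaining matrix is invertible, so we may repeat the step for all elements of $P$. In the end we have an invertible matrix whose rows are indexed by the basis of $Z$, and whose columns are indexed by elements of $\T\setminus\mu(P)$.
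\end{proof}

The next lemma is the key step. It shows that a filling set always contains a triangle along which a new vertex can be attached.

\begin{Lemma}\label{Lem:frontier}
Let $\Psi$ be as in Theorem \ref{Thm:label}, and let $\emptyset\ne U\subseteq V(\Psi)$. Assume that every element of $V(\Psi)\setminus U$ lies in an edge of $\Psi$ which is disjoint from $U$. If $\T$ fills $U$, then some $F\in\T$ satisfies $|F\cap U|=1$.
\end{Lemma}
\begin{proof}
First we show that $\Psi$ has a triangle with exactly one element in $U$. Let $\varepsilon$ be the linear form on $0$-chains which adds up the coefficients of the elements of $U$. For a two-element set $e$, we have $\varepsilon(\partial e)\ne0$ if and only if $|e\cap U|=1$. By (\ref{eq:convex}), no element of $U$ is omitted when we take the boundary of an edge in $\Psi$, or in a link $\lk_\Psi(a)$. So the same criterion holds for the differentials of these relative complexes.

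Since $\emptyset\notin\Psi$ and $\Ht_0(\Psi)=0$, each element of $U$ is a boundary in $\Psi$. As $\varepsilon$ takes the value $1$ on it, there is an edge $\{u,a\}\in\Psi$ with $u\in U$ and $a\notin U$. We define a $0$-cycle $z$ of $\lk_\Psi(a)$ as follows. If $a\notin V(\Psi)$, then $\emptyset\notin\lk_\Psi(a)$, and we let $z=\{u\}$. If $a\in V(\Psi)$, then by assumption there is an edge $\{a,a'\}\in\Psi$ with $a'\notin U$, and we let $z=\{u\}-\{a'\}$. In both cases $\varepsilon(z)=1$. By (\ref{eq:hyp}), $z$ is a boundary in $\lk_\Psi(a)$. Hence this link has an edge $\{v,b\}$ with $v\in U$ and $b\notin U$. The triangle $G=\{v,a,b\}\in\Psi$ has exactly one element in $U$.

Now we show that such a triangle can be found in $\T$. The chain $\partial_UG$ is obtained from $\partial G$ by removing the term of the edge $\{a,b\}$. Therefore
$$
\partial(\partial_UG)\ =\ \pm(\{b\}-\{a\})\ \ne\ 0.
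$$
Let $F$ be a triangle of $\Psi$ with $|F\cap U|\ne1$. If $F\cap U=\emptyset$, then $\partial_UF=0$. If $|F\cap U|\ge2$, then all edges of $F$ meet $U$, and so $\partial_UF=\partial F$. In either case $\partial(\partial_UF)=0$. Since $\T$ fills $U$, the chain $\partial_UG$ is a linear combination of chains $\partial_UF$ with $F\in\T$. Thus at least one $F\in\T$ satisfies $|F\cap U|=1$.
\end{proof}

Once the new vertex is attached, its remaining edges can be matched without losing the filling property.

\begin{Lemma}\label{Lem:step}
Suppose that $\T$ fills $U\subseteq V(\Psi)$, and that $F=\{v,a,b\}\in\T$ satisfies $F\cap U=\{v\}$. Put $U'=U\setminus\{v\}$ and
$$
P\ =\ \{\{v,c\}\in\Psi:\ c\notin U,\ c\ne a,\ c\ne b\}.
$$
Then there is an injective map $\mu:P\rightarrow\T\setminus\{F\}$ such that $e\subset\mu(e)$ for all $e\in P$, and such that $\T\setminus(\{F\}\cup\mu(P))$ fills $U'$.
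\end{Lemma}
\begin{proof}
The set $E(U)$ is the disjoint union of $E(U')$, $P$ and the two edges $\{v,a\}$, $\{v,b\}$. Forgetting the coefficients of these two edges defines a linear map
$$
\rho:\ Z(U)\rightarrow Z(U')\oplus K^P.
$$
Indeed, the coefficient of an element of $U'$ in $\partial z$ involves only edges in $E(U')$.

The map $\rho$ is surjective. To see this, let $z\in Z(U')\oplus K^P$, viewed as a $1$-chain. The edges in $P$ do not meet $U'$, so all elements of $U'$ have coefficient $0$ in $\partial z$. After adding a suitable multiple of $\{v,a\}$ to $z$, the same is true for $v$. Since $a\notin U$, the new chain belongs to $Z(U)$, and $\rho$ maps it to $z$.

It follows that the vectors $y_G=\rho(\partial_UG)$, with $G\in\T$, span $Z(U')\oplus K^P$. The chain $\partial_UF$ is supported on $\{v,a\}$ and $\{v,b\}$, so $y_F=0$. Hence we may apply Lemma \ref{Lem:Laplace} to the family $(y_G)_{G\in\T\setminus\{F\}}$. The $Z(U')$-component of $y_G$ is $\partial_{U'}G$, and its $e$th coordinate is non-zero only if $e\subset G$. So statements (a) and (b) of that lemma are the desired properties.
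\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:label}]
Put $U_0=V(\Psi)$, and let $P_0$ be the set of edges of $\Psi$ which are disjoint from $U_0$. These edges have differential zero. Hence the space of $1$-cycles of $\Psi$ is $Z(U_0)\oplus K^{P_0}$. Since $\Ht_1(\Psi)=0$, this space is spanned by the chains $\partial^\Psi F$, where $F$ runs over the triangles of $\Psi$. The $Z(U_0)$-component of $\partial^\Psi F$ is $\partial_{U_0}F$. By Lemma \ref{Lem:Laplace} we can assign distinct triangles $\mu(e)\supset e$ to the edges $e\in P_0$, in such a way that the set $\T_0$ of the remaining triangles fills $U_0$.

Suppose that $v_1,\dots,v_{i-1}$ and $F_1,\dots,F_{i-1}$ have been chosen, where $F_j\cap U_{j-1}=\{v_j\}$ and $U_j=U_{j-1}\setminus\{v_j\}$ for $j<i$. Suppose also that $U_{i-1}\ne\emptyset$, and that the set $\T_{i-1}$ of the triangles not used so far fills $U_{i-1}$. For $j<i$, an edge of $F_j$ containing $v_j$ belongs to $\Psi$ and is disjoint from $U_{i-1}$. So Lemma \ref{Lem:frontier} applies, and gives $F_i\in\T_{i-1}$ and $v_i$ with $F_i\cap U_{i-1}=\{v_i\}$.

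Put $U_i=U_{i-1}\setminus\{v_i\}$, and let $P_i$ be the set of edges in $E(U_{i-1})\setminus E(U_i)$ which are not contained in $F_i$. By Lemma \ref{Lem:step} we can assign distinct triangles $\mu(e)\supset e$ from $\T_{i-1}\setminus\{F_i\}$ to the edges $e\in P_i$, in such a way that the set $\T_i$ of the triangles which are still unused fills $U_i$.

The process ends with $U_m=\emptyset$. Let $P=P_0\cup\dots\cup P_m$. Statement (a) holds by construction. For (b), note that $[\{v_i\},F_i]$ consists of one vertex, two edges and one triangle, and that $[e,\mu(e)]$ consists of one edge and one triangle. Each vertex is covered exactly once, and no triangle is used twice. An edge of $\Psi$ lies in exactly one of the sets $P_0$ and $E(U_{i-1})\setminus E(U_i)$, $1\le i\le m$. The last set is the disjoint union of $P_i$ and the two edges in $[\{v_i\},F_i]$. Hence each edge is covered exactly once.
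\end{proof}

\begin{Remark}\label{Rem:alg}
The proof is an algorithm. At each step any triangle $F\in\T_{i-1}$ with $|F\cap U_{i-1}|=1$ may be taken, and the map $\mu$ is found by Gaussian elimination. Thus the intervals are computed with a number of field operations which is polynomial in $n$.
\end{Remark}

\section{Proofs of Theorems \ref{ThmA} and \ref{ThmB}}

To squarefree monomial ideals $J\subseteq I\subseteq S$ we attach the relative complex
$$
\Psi(I/J)\ =\ \{F\subseteq[n]:\ \xb_F\in I\setminus J\}.
$$
A monomial lies in $I\setminus J$ if and only if its support lies in $\Psi(I/J)$. The monomials with support in $[R,F]$ are those of $\xb_RK[x_i:i\in F]$. Hence a partition of $\Psi(I/J)$ into intervals $[R,F]$ with $|F|\ge t$ shows that $\sdepth(I/J)\ge t$.

Statement (a) below is part of the relative form of Hochster's formula; see \cite[Section III.7]{St96}. We use the convention that the zero module has infinite depth.

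\begin{Lemma}\label{Lem:depth}
Let $J\subseteq I$ be squarefree monomial ideals with $\depth(I/J)\ge t$, and let $\Psi=\Psi(I/J)$.
\begin{enumerate}
\item[\textup{(a)}] $\Ht_j(\Psi)=0$ for $j\le t-2$, and $\Ht_j(\lk_\Psi(a))=0$ for $j\le t-3$ and all $a\in[n]$.
\item[\textup{(b)}] If $I=S$ and $F_0\in\Psi$ has $t$ elements, then $\Psi\setminus[\emptyset,F_0]=\Psi(L/J)$ for the ideal $L=(x_i:i\notin F_0)$, and $\depth(L/J)\ge t$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(a) We compute $H^i_\m(I/J)$ by the \v{C}ech complex. The localization of $I/J$ at $\xb_F$ has dimension $1$ in multidegree $0$ if $F\in\Psi$, and dimension $0$ otherwise. In multidegree $-{\bf e}_a$ it has dimension $1$ if $a\in F\in\Psi$, and dimension $0$ otherwise. Hence $H^{j+1}_\m(I/J)_0$ is dual to $\Ht_j(\Psi)$, and $H_\m^{j+2}(I/J)_{-{\bf e}_a}$ is dual to $\Ht_j(\lk_\Psi(a))$. Since $H^i_\m(I/J)=0$ for $i<t$, the assertion follows.

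(b) We have $J\subseteq L$, because $\xb_{F_0}\notin J$. Apply the depth lemma to the exact sequence $0\rightarrow L/J\rightarrow S/J\rightarrow S/L\rightarrow0$, in which $\depth(S/L)=t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmA}]
By Reisner's criterion \cite[Section 5.3]{BH}, a pure complex of dimension $2$ is Cohen-Macaulay over $K$ if and only if it is connected, its first homology over $K$ vanishes, and the links of its vertices are connected.

Suppose that $\Delta$ has a non-zero $2$-cycle $z$. Choose a triangle $G\ne F_0$ in the support of $z$. We claim that $\Delta\setminus\{G\}$ is again Cohen-Macaulay. Each edge of $G$ lies in another triangle of the support of $z$, so this complex is pure, and it is connected. The chain $\partial G$ is a linear combination of the boundaries of the other triangles, so the first homology is still zero. Finally, if $v\in G$, then $z$ induces a $1$-cycle in the link of $v$ whose support contains the edge $G\setminus\{v\}$. So this link stays connected when the edge is removed. This proves the claim. Repeating the step, we obtain a Cohen-Macaulay complex $\Delta'=\Delta\setminus\{G_1,\dots,G_s\}$ with $F_0\in\Delta'$ and $\Ht_2(\Delta')=0$. Its reduced Euler characteristic is zero, that is, $h_3(\Delta')=0$.

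By Lemma \ref{Lem:depth} with $t=3$, Theorem \ref{Thm:label} applies to $\Psi=\Delta'\setminus[\emptyset,F_0]$. Take the intervals
$$
[\emptyset,F_0],\qquad[\{v_i\},F_i]\ \ (1\le i\le m),\qquad[e,\mu(e)]\ \ (e\in P),
$$
together with $[G,G]$ for every triangle $G$ of $\Delta$ not yet covered. They form a partitioning of $\Delta$ which satisfies (a).

For (b), let $A=K[\Delta]/(\theta_1,\theta_2,\theta_3)$. Since $K[\Delta]$ is Cohen-Macaulay, it is free over $K[\theta_1,\theta_2,\theta_3]$, and $\dim_KA_j=h_j(\Delta)$. So $\dim_KA$ is the number of facets, and it is enough to show that the monomials $\xb_{R_F}$ span $A$. By the criterion of Kind and Kleinschmidt \cite[Lemma III.2.4]{St96}, the restrictions of $\theta_1,\theta_2,\theta_3$ to the variables of any facet are linearly independent. Therefore, for each facet $F$ and each $a\in F$, we have in $A$ a relation
\begin{equation}\label{eq:elim}
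x_a\ =\ \sum_{w\notin F}c_wx_w,\qquad c_w\in K.
\end{equation}
Taking $F=F_0$, we see that $x_{v_1},\dots,x_{v_m}$ span $A_1$.

Multiplying (\ref{eq:elim}) by $x_a$ shows that $A_2$ is spanned by the monomials $\xb_e$, where $e$ is an edge of $\Delta$. Let $B$ be the span of the $\xb_e$ with $e\in P$. We prove by descending induction on $i$ that $x_{v_i}x_a\in B$ for $a\in F_i\setminus\{v_i\}$. By (\ref{eq:elim}) for $F_i$, this monomial is a linear combination of monomials $x_{v_i}x_w$ with $w\notin F_i$. If $\{v_i,w\}$ is an edge of $\Delta$ which is not in $P$, then it lies in $[\{v_j\},F_j]$ with $v_j=w$. In that case $v_i\in F_j$, so $j>i$ by Theorem \ref{Thm:label}(a), and the induction hypothesis applies. This completes the induction, and shows that $\xb_e\in B$ for every edge $e\not\subset F_0$. If $e\subset F_0$, then (\ref{eq:elim}) for $F_0$ expresses $\xb_e$ in terms of such edges. Hence $B=A_2$.

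Finally, $A/(\xb_{G_1},\dots,\xb_{G_s})=K[\Delta']/(\theta_1,\theta_2,\theta_3)$, and the degree $3$ component of this ring has dimension $h_3(\Delta')=0$. Thus $\xb_{G_1},\dots,\xb_{G_s}$ span $A_3$. Each $G_j$ satisfies $R_{G_j}=G_j$, and $A_j=0$ for $j>3$. The proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmB}]
Let $t=\min\{\depth(I/J),3\}$ and $\Psi=\Psi(I/J)$. We partition $\Psi$ into intervals $[R,F]$ with $|F|\ge t$. Each member $F$ with $|F|\ge t$ may form an interval by itself. So it suffices to cover the members with fewer than $t$ elements by pairwise disjoint intervals of this kind. We may assume that $t\ge1$.

If $\emptyset\in\Psi$, then $I=S$ and $\Psi$ is a simplicial complex. It has a face $F_0$ with $t$ elements, because $\dim(S/J)\ge t$. We use the interval $[\emptyset,F_0]$ and, by Lemma \ref{Lem:depth}(b), replace $\Psi$ by $\Psi\setminus[\emptyset,F_0]$. Thus we may assume that $\emptyset\notin\Psi$.

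If $t=1$, there is nothing left to cover. If $t=2$, then $\Ht_0(\Psi)=0$, so the chains $\partial^\Psi e$ of the edges $e\in\Psi$ span $K^{V(\Psi)}$. By Lemma \ref{Lem:Laplace} with $Z=0$, there are distinct edges $e_v\ni v$ for $v\in V(\Psi)$, and we use the intervals $[\{v\},e_v]$. If $t=3$, then (\ref{eq:hyp}) holds by Lemma \ref{Lem:depth}(a), and Theorem \ref{Thm:label} provides the intervals.
\end{proof}

\section{Proofs of Theorems \ref{ThmC} and \ref{ThmD}}

The ideal of Theorem \ref{ThmC} is assembled from many copies of one configuration. Each copy needs a Stanley space of its own whose generator lies in a common set of monomials, and this set is too small. The configuration was suggested by the relative complex with five facets in \cite{DGKM}, and the final count is a variant of the pigeonhole argument used there.

\begin{proof}[Proof of Theorem \ref{ThmC}]
Let $X=X_1\sqcup X_2\sqcup X_3$, where each $X_i$ is a set of $8$ variables. Split each $X_i$ into four pairs $\{a,a^*\}$, with $a^{**}=a$. The variables of $S$ are the $24$ elements of $X$, one variable $c_a$ for each $a\in X$, and one more variable $z$. For $a\in X_i$, let $\U(a)$ be the set of the $64$ monomials $pq$, where $p$ and $q$ are taken one from each of the two sets $X_j$ with $j\ne i$. Note that $\U(a)=\U(a^*)$.

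Let $H$ be the graph on the variables with the edges
$$
\{a,a^*\},\qquad\{a,c_a\},\qquad\{c_a,z\}\qquad(a\in X).
$$
It is the union of $12$ pentagons $z,c_a,a,a^*,c_{a^*}$, one for each pair. For a monomial $w$ and an edge $e$ of $H$, let $w_e$ be obtained from $w$ by setting the two variables of $e$ equal to $1$. We say that $w$ {\em survives} on $e$ in the following cases:
\begin{itemize}
\item $e=\{a,a^*\}$ or $e=\{a,c_a\}$, and $w_e$ divides $uaa^*$ for some $u\in\U(a)$;
\item $e=\{c_a,z\}$, and $w_e$ divides $ua^*$ for some $u\in\U(a)$.
\end{itemize}
Let $H(w)$ be the graph formed by the edges on which $w$ survives, and their endpoints. If $w$ survives on $e$, then so does each divisor of $w$. Hence the monomials which survive on no edge span a proper monomial ideal $I$. For a set $Y$ of variables, let $\xb_Y$ be their product. If $w$ survives on $e$, then $w_e$ is squarefree. It follows that
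\begin{equation}\label{eq:survive}
w\xb_Y^N\notin I\ \textup{for all}\ N\ge0\quad\Longleftrightarrow\quad Y\ \textup{is contained in an edge of}\ H(w).
\end{equation}
We proceed in three steps.

\smallskip
\textbf{Step 1}. {\em For each monomial $w\notin I$, the graph $H(w)$ is connected.}

Suppose that $w$ is divisible by a variable $x\notin X$, or by the square of a variable $x$. Then every edge of $H(w)$ contains $x$, and we are done. So let $w$ be a squarefree monomial in the variables of $X$. Call a pair $\{a,a^*\}$ {\em active} if $w$ divides $uaa^*$ for some $u\in\U(a)$. Then $w$ survives on $\{a,a^*\}$, and likewise on $\{a,c_a\}$, if and only if the pair is active. It survives on $\{c_a,z\}$ if and only if the pair is active and $a$ does not divide $w$.

Thus $H(w)$ is contained in the union of the pentagons of the active pairs. For each active pair it contains the path $c_a,a,a^*,c_{a^*}$, and this path is joined to $z$ unless $aa^*$ divides $w$. If $aa^*$ divides $w$, then no other pair is active. In all cases $H(w)$ is connected.

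\smallskip
\textbf{Step 2}. {\em The ring $S/I$ is Cohen-Macaulay of dimension $2$.}

We use the \v{C}ech complex, as in Takayama's formula \cite{Ta}. Fix ${\bf b}\in\mathbb{Z}^n$. Let $G$ be the set of variables at which ${\bf b}$ is negative, and let $w$ be the monomial whose exponent vector is the positive part of ${\bf b}$. By (\ref{eq:survive}), the localization of $S/I$ at $\xb_Y$ is non-zero in degree ${\bf b}$ if and only if $G\subseteq Y$ and $Y$ is contained in an edge of $H(w)$. In particular $H^i_\m(S/I)=0$ for $i>2$.

If $H(w)$ has no edge containing $G$, then the \v{C}ech complex is zero in degree ${\bf b}$. Otherwise $H^i_\m(S/I)_{\bf b}$ is the reduced cohomology, in degree $i-|G|-1$, of the link of $G$ in $H(w)$. For $i\le1$ this cohomology vanishes. Indeed, for $G=\emptyset$ the link is a connected graph by Step 1, for $|G|=1$ the link contains a vertex, and for $|G|=2$ we have $i-|G|-1<-1$. Hence $S/I$ is Cohen-Macaulay of dimension $2$.

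\smallskip
\textbf{Step 3}. {\em We have $\sdepth(S/I)=1$.}

Since $S/I$ has positive depth, $\sdepth(S/I)\ge1$ by \cite{BKU}. Suppose that $S/I$ has a Stanley decomposition in which every space $gK[Y]$ satisfies $|Y|\ge2$. By (\ref{eq:survive}), $Y$ is then an edge of $H$ on which $g$ survives.

Fix $a\in X$ and $u\in\U(a)$. None of the monomials $ua^N$ is in $I$, so some space $W(u,a)$ of the decomposition contains infinitely many of them. Its set of variables is an edge of $H$ containing $a$. Hence, for some $s\ge0$,
$$
W(u,a)=ua^sK[a,a^*]\qquad\textup{or}\qquad W(u,a)=ua^sK[a,c_a].
$$

We claim that $s\le1$ in the second case. None of the monomials $uac_a^N$ is in $I$, so some space $W'$ contains infinitely many of them. Its set of variables is $\{a,c_a\}$ or $\{c_a,z\}$. The latter is impossible, because the generator of $W'$ would be divisible by $ua$, which does not survive on $\{c_a,z\}$. So $W'=ua^{s'}c_a^rK[a,c_a]$ with $s'\le1$. Both $W'$ and $W(u,a)$ contain $ua^Nc_a^N$ for large $N$. Hence they coincide, and the claim follows.

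If both $W(u,a)$ and $W(u,a^*)$ have the set of variables $\{a,a^*\}$, then both contain $u(aa^*)^N$ for large $N$. So they coincide, and their generator is $u$. We conclude that, for every pair $\{a,a^*\}$ and every $u\in\U(a)$, the decomposition contains one of the spaces
\begin{equation}\label{eq:spaces}
uK[a,a^*],\qquad ua^sK[a,c_a],\qquad u(a^*)^sK[a^*,c_{a^*}]\qquad(s\in\{0,1\}).
\end{equation}
Such a space determines the pair $\{a,a^*\}$ through its set of variables, and it then determines $u$ through its generator. Hence the decomposition contains at least $12\cdot64=768$ distinct spaces of the form (\ref{eq:spaces}). Their generators are distinct, because the spaces have no monomial in common. But each of these generators is a product of two or three variables from different sets $X_i$, and there are only $3\cdot8^2+8^3=704$ such products. This contradiction completes the proof.
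\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmD}]
(d) $\Rightarrow$ (c) follows from Theorem \ref{ThmB}, and (c) $\Rightarrow$ (b) is clear. The implication (b) $\Rightarrow$ (a) is the result of \cite{HSY} recalled in the introduction.

(a) $\Rightarrow$ (d) A partitioning of a cone with apex $v$ gives a partitioning of its base, by removing $v$ from $R_F$ and from $F$. So for $t\ge4$, the $(t-4)$-fold cone over the complex of \cite{DGKM} is a non-partitionable Cohen-Macaulay complex of dimension $t-1$.

The last statement holds for $t=1$ by \cite{BKU}. Let $t\ge2$, and adjoin $t-2$ new variables to the ring $S/I$ of Theorem \ref{ThmC}. The resulting ring has depth $t$. A Stanley decomposition of it induces one of $S/I$, by keeping only the monomials which involve no new variable. In this process each space which is not discarded loses at most $t-2$ variables. Hence the new ring has Stanley depth at most $t-1$.
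\end{proof}

An ideal $I$ with linear quotients, generated in a single degree, has a Stanley decomposition with exactly one space for each element of its minimal monomial generating set $\mathcal{G}(I)$. In degree $n-3$ a linear resolution does not imply linear quotients, but it still implies the existence of such a decomposition.

\begin{Corollary}\label{Cor:linear}
For $0\le d\le n$, consider the following property.
\begin{enumerate}
\item[$(*)$] Every squarefree monomial ideal $I\subseteq S$ with a $d$-linear resolution has a Stanley decomposition $I=\bigoplus_{u\in\mathcal{G}(I)}uK[Y_u]$ in which $Y_u$ contains all variables dividing $u$.
\end{enumerate}
Then $(*)$ holds if $d\ge n-3$. For $d\ge12$, it holds only if $d\ge n-3$.
\end{Corollary}
\begin{proof}
Let $I$ be a squarefree monomial ideal generated in degree $d$, and let $\Delta=\{F\subseteq[n]:\xb_{[n]\setminus F}\in I\}$. This is a pure complex of dimension $n-d-1$. By the Eagon-Reiner theorem \cite{ER}, $I$ has a linear resolution if and only if $\Delta$ is Cohen-Macaulay. Sending an interval $[R,F]$ to the space $\xb_{[n]\setminus F}K[x_i:i\notin R]$ identifies the partitionings of $\Delta$ with the decompositions in $(*)$. So the first statement follows from Theorem \ref{ThmD}.

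If $12\le d\le n-4$, then the $(n-d-4)$-fold cone over the complex of \cite{DGKM} has dimension $n-d-1$ and has $n-d+12\le n$ vertices. Regarded as a complex on $[n]$, it defines an ideal which violates $(*)$.
\end{proof}

\end{document}
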